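\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\BP}{\mathrm{BP}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bY}{\mathbf Y}

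\title{Uniqueness and splittings of uncompleted Johnson--Wilson spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every prime $p$ and height $n$, we prove that the spectrum $E(n)$ is independent of the choice of generators, that $v_n^{-1}\BP$ is a direct sum of suspensions of $E(n)$, and that $E(n)_*E(n)$ is free over $E(n)_*$. Nothing is completed in these statements. They follow from a criterion that determines exactly which Landweber exact spectra with countable homotopy groups are sums of suspensions of $E(n)$. As applications, $\TMF_{(p)}$ splits into suspensions of $E(2)$ for $p\geq5$, and $\TMF_0(3)_{(2)}\simeq ER(2)$. The main tool is a variant of Lee's vanishing line for maps between truncated Brown--Peterson spectra.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main results}
Fix a prime $p$ and an integer $n\geq1$. Each choice of polynomial generators $v_1,v_2,\dots$ of $\BP_*$ gives a Landweber exact algebra
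\[
v_n^{-1}\BP_*/(v_{n+1},v_{n+2},\dots)=\Z_{(p)}[v_1,\dots,v_{n-1},v_n^{\pm1}].
\]
The spectrum it defines is called a \emph{form of $E(n)$}. These spectra are well understood after completion at $I_n=(p,v_1,\dots,v_{n-1})$, where Lubin--Tate theory applies. We show that the basic additive results hold before completion.

\begin{theorem}\label{thm:unique}
All forms of $E(n)$ are equivalent as spectra. Moreover, there is an equivalence
\[
v_n^{-1}\BP\simeq\bigoplus_x\Sigma^{\deg x}E(n),
\]
where $x$ runs over the monomials in $v_{n+1},v_{n+2},\dots$ and $\deg$ is the topological degree.
\end{theorem}

\begin{theorem}\label{thm:free}
For every form of $E(n)$, the $E(n)_*$-module $E(n)_*E(n)$ is free on a homogeneous basis. Consequently $E(n)^*E(n)$ is the $E(n)_*$-linear dual of $E(n)_*E(n)$, and it vanishes in odd degrees.
\end{theorem}

Both theorems come from a general criterion. An evenly graded $\BP_*$-module $Y_*$ is \emph{Landweber exact of height at most $n$} if $v_h$ acts injectively on $Y_*/I_h$ for all $h\geq0$ and $Y_*/I_{n+1}=0$. We use the same words for a spectrum $Y$ representing $Y_*\otimes_{\BP_*}\BP_*(-)$. The quotient $Y_*/I_n$ is then a module over the graded field $K(n)_*=\F_p[v_n^{\pm1}]$. We call $Y$ \emph{separated} if $(\Z_p\otimes Y_*)/I_h$ is $I_n$-adically separated for $0\leq h<n$.

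\begin{theorem}\label{thm:main}
Let $Y$ be Landweber exact of height at most $n$, with $Y_*$ countable. The following are equivalent.
\begin{enumerate}
\item $Y$ is separated.
\item $E(n)_*Y$ is a projective $E(n)_*$-module.
\item $Y$ is a direct sum of even suspensions of $E(n)$.
\end{enumerate}
When they hold, the summands in \textup{(c)} can be indexed by any homogeneous $K(n)_*$-basis of $Y_*/I_n$. If $Y$ and $Y'$ are two such spectra, every isomorphism $Y_*/I_n\cong Y'_*/I_n$ of graded $K(n)_*$-modules is induced by an equivalence $Y\simeq Y'$.
\end{theorem}

\begin{remark}
We recall what was known. Adams and Clarke \cite{AC} proved that $KU_*KU$ is free, which is the height one case of Theorem \ref{thm:free}. Baker \cite{Bak00} pointed out that freeness of $E(n)_*E(n)$ had not been proved for general $n$, and he treated the theory obtained by localizing $E(n)_*$ at $I_n$.

The splitting in Theorem \ref{thm:unique} was known after completion, by Baker and W\"urgler \cite{BW} and by Hovey and Sadofsky \cite{HSa}. The connective uniqueness problem, for $\BP\langle n\rangle$, was studied by Adams and Priddy \cite{AP}, Angeltveit and Lind \cite{AL}, and Lee \cite{Lee}. An equivalence between two forms of $\BP\langle n\rangle$ need not commute with $v_n$, so their results do not directly compare the forms of $E(n)$. To our knowledge, Theorems \ref{thm:unique}, \ref{thm:free} and \ref{thm:main} are new for $n\geq2$.
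\end{remark}

\begin{remark}
Neither separatedness nor countability can be omitted. The spectrum $E(n)\oplus H\mathbb Q$ is Landweber exact and not separated. An infinite product of copies of $E(1)$ is separated, but its $\pi_0$ is not free over $\Z_{(p)}$.
\end{remark}

\subsection{Applications}
Suppose that $Y_*$ is a ring, and that for each $h<n$ the ring $(\Z_p\otimes Y_*)/I_h$ is a Noetherian domain in which $I_n$ is a proper ideal. Then $Y$ is separated by Krull's intersection theorem. We give two applications.

The first concerns elliptic cohomology, which Baker \cite{Bak89} split after completion at a supersingular prime.

\begin{corollary}\label{cor:tmf}
For $p\geq5$, the spectrum $\TMF_{(p)}$ is a direct sum of $(p-1)(p^2-1)/24$ even suspensions of $E(2)$. For $p=2$, there is an equivalence $\TMF_1(3)_{(2)}\simeq E(2)$.
\end{corollary}

The second concerns the Real Johnson--Wilson spectrum $E\mathbb R(n)$ and its fixed points $ER(n)$. Hill and Meier \cite{HM} reduced the comparison of forms of $E\mathbb R(n)$ to that of their underlying spectra. Mahowald and Rezk \cite{MR} noted the resemblance between $ER(2)$ and $\TMF_0(3)$, and the two were known to agree after completion \cite[Remark 1.6]{KLW}.

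\begin{corollary}\label{cor:real}
All forms of $E\mathbb R(n)$ are equivalent as $C_2$-spectra. There is an equivalence of spectra $\TMF_0(3)_{(2)}\simeq ER(2)$.
\end{corollary}

All of these equivalences are additive. The rings $\pi_*\TMF_1(3)_{(2)}$ and $E(2)_*$, for example, are not isomorphic.

\subsection{Proof outline}
The strategy is taken from Lee \cite{Lee}. He refines the weight grading of \cite{AL} by \emph{mixed weights} to obtain a vanishing line of negative slope. The line allows him to construct maps that extract the coefficient of a monomial, up to a power of $p$. With enough such maps, an approximation argument going back to \cite{AP} removes a $p$-completion.

We need to remove an $I_n$-completion, so we run his argument modulo $I_h$ for each $h<n$. This is done in Section \ref{sec:vanish}, with extra variables that make the estimate work at $p=2$ as well. We also keep track of denominators: the coefficients of monomials of degree at most $D$ can be extracted up to the factor $v_h^{2D}$.

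Section \ref{sec:proj} uses the fact that this exponent is linear in $D$. An auxiliary polynomial, as in Siegel's lemma from transcendence theory, lets us pass from polynomials to power series on Lubin--Tate space. Combined with a monodromy theorem of Gross and results of Raynaud and Gruson, this gives projectivity.

In Section \ref{sec:class}, projectivity is used to build equivalences by a back-and-forth argument. The model for this step is P\v r\'\i hoda's theorem \cite{Pri} that a projective module is determined by its quotient by the radical.

\begin{remark}
The intermediate Proposition \ref{prop:density} expresses the density of orbits of the Morava stabilizer group in a height stratum. In characteristic $p$, density results of this kind were recently proved in \cite{OAI} and \cite{Ma} using the Fargues--Fontaine curve, as part of the solution of Chai's conjecture. In characteristic zero they come from the Gross--Hopkins period map; see \cite{BHN}. We do not claim orbit density as new. We give an independent proof of the version that we need.
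\end{remark}

\subsection{Further questions}
Our methods use complex orientations throughout, and they give no control over products.

\begin{question}
Is there a version of Theorem \ref{thm:main} that characterizes $\TMF_{(2)}$ and $\TMF_{(3)}$?
\end{question}

\begin{question}
Which forms of $E(n)$ are equivalent as ring spectra?
\end{question}

\subsection{Notations and conventions}
\begin{itemize}[leftmargin=20pt]
\item From now on the $v_i$ are the Araki generators, with $v_0=p$. We put $I_h=(v_0,\dots,v_{h-1})$, so $I_0=0$. The corresponding form of $E(n)$ is written $E$.
\item Graded modules and comodules are concentrated in even topological degrees. The \emph{degree} $|x|$ is half of the topological degree, so $|v_i|=|t_i|=p^i-1$.
\item $\Gamma=\BP_*\BP=\BP_*[t_1,t_2,\dots]$.
\item $R=\Z_p[[u_1,\dots,u_{n-1}]]$ is the Lubin--Tate ring, with maximal ideal $\fm=I_nR$. Its universal deformation $G$ is the $p$-typical law with $v_i\mapsto u_i$ for $0<i<n$, $v_n\mapsto1$, and $v_i\mapsto0$ for $i>n$.
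\end{itemize}

\section{Formal groups and comodules}
This section collects the facts about $\Gamma$ and its comodules that are used later.

\subsection{The right unit}
\begin{lemma}\label{lem:right}
\begin{enumerate}[leftmargin=20pt]
\item Modulo $(v_0,v_1,\dots)^2$, we have $\eta_R(v_k)\equiv\sum_{i=0}^kv_it_{k-i}^{p^i}$, where $t_0=1$.
\item For $h\geq0$ and $j\geq1$, the element $\eta_R(v_{h+j})-v_ht_j^{p^h}+v_h^{p^j}t_j$ is congruent modulo $I_h$ to an element of $\BP_*[t_1,\dots,t_{j-1}]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use the identity
\[
{\sum_{i,l}}^F t_i\,\eta_R(v_l)^{p^i}x^{p^{i+l}}={\sum_{i,l}}^F v_i\,t_l^{p^i}x^{p^{i+l}}
\]
of \cite[A2.2.5]{Rav}, where $F$ is the universal $p$-typical law. Modulo $(v_0,v_1,\dots)^2$ the formal sums are ordinary sums, and the terms on the left with $i>0$ vanish. This gives (a). For (b), reduce modulo $I_h$, compare coefficients of $x^{p^{h+j}}$, and induct on $j$.
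\end{proof}

\subsection{Isomorphisms of formal groups}
Let $\cM$ be the stack of one-dimensional formal groups over $\Z_{(p)}$. Its quasi-coherent sheaves are the $\Gamma$-comodules. If $B$ is a ring with a $p$-typical law, the pullback of a comodule $L$ to $B$ is $L_B=B\otimes_{\BP_*}L$, with the grading forgotten. We use the following standard facts \cite{Lan,Laz,Nau,Goe}. The first two also hold for $\cM_{\Z_p}$, with $\Z_p\otimes\BP_*$ in place of $\BP_*$.
\begin{enumerate}[label=(S\arabic*)]
\item Every map $\Spec B\to\cM$ is affine. The map from $\Spec R$ is faithfully flat onto the open substack of heights at most $n$.
\item If $K$ is a field with a law of height $h<\infty$, then $L\mapsto L_K$ is exact on comodules killed by $I_h$. It annihilates exactly those that are $v_h$-power torsion.
\item Given two laws of height exactly $h\geq1$ over an $\F_p$-algebra $B$, the algebra classifying isomorphisms between them is an increasing union of finite \'etale $B$-algebras. For $k\geq0$, the $k$-th has rank $(p^h-1)p^{hk}$ and is generated by the first $p^k$ coefficients of the isomorphism.
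\end{enumerate}

The next lemma is a case of the monodromy theorem of Gross \cite{Gro}. We include a proof.

\begin{lemma}\label{lem:igusa}
Let $1\leq h<n$ and $B=\overline\F_p\otimes(R/I_h)[u_h^{-1}]$. The $B$-algebra $\mathrm{Ig}$ that classifies isomorphisms from $G$ to the Honda law of height $h$ is a domain.
\end{lemma}
\begin{proof}
The ring $B$ is a domain. Let $\nu$ be the order of vanishing along $u_h$, extended to an algebraic closure of $\operatorname{Frac}B$. Choose an isomorphism $\psi(x)=\sum c_jx^j$ over this algebraic closure. Put $\epsilon_k=1/((p^h-1)p^{hk})$. We claim that
\[
\nu(c_j)\geq\epsilon_k\quad\text{for }j<p^{k+1},\qquad\nu(c_{p^k})=\epsilon_k.
\]
Granting this, $c_{p^k}$ has degree at least $1/\epsilon_k$ over $\operatorname{Frac}B$. That is the rank of the $k$-th algebra in (S3), so the map classifying $\psi$ embeds each of these algebras in a field. The lemma follows.

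To prove the claim, write $[p]_G(x)=g(x^{p^h})$. The series $g$ has linear coefficient $u_h$. Modulo $u_h$ its leading term is $u_{h+1}x^p$, where $u_n=1$. Let $g_{ij}$ be the coefficient of $x^j$ in $g^i$. Then $\nu(g_{ij})\geq0$ always, $\nu(g_{ij})\geq1$ if $j<pi$, and $\nu(g_{ij})=0$ if $j=pi$. The equation $\psi([p]_G(x))=\psi(x)^{p^h}$ gives
\begin{equation}\label{eq:igusa}
c_j^{p^h}-u_h^jc_j=\sum_{i<j}c_ig_{ij}.
\end{equation}
The left side has valuation $p^h\nu(c_j)$ if $\nu(c_j)<\epsilon_0$. Otherwise it has valuation at least $p^h\epsilon_0=1+\epsilon_0$.

We induct on $j$. First, $c_1^{p^h-1}=u_h$. For $1<j<p$, the right side of \eqref{eq:igusa} has valuation at least $1+\epsilon_0$, so $\nu(c_j)\geq\epsilon_0$. Now let $p^k\leq j<p^{k+1}$ with $k\geq1$. The terms with $pi>j$ have valuation greater than $1\geq\epsilon_{k-1}$. The other terms have $i<p^k$, so they have valuation at least $\epsilon_{k-1}=p^h\epsilon_k$. Hence $\nu(c_j)\geq\epsilon_k$. If $j=p^k$, only the term $i=p^{k-1}$ has valuation exactly $\epsilon_{k-1}$, and so $\nu(c_j)=\epsilon_k$.
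\end{proof}

\subsection{Landweber exact modules}\label{ssec:landweber}
Let $\mathcal T$ be the class of $v_n$-power torsion $\Gamma$-comodules. We need three results of Hovey and Strickland \cite[Theorems A--D]{HSt}.
\begin{enumerate}[label=(H\arabic*)]
\item A Landweber exact $\BP_*$-algebra of height exactly $n$ annihilates precisely the comodules in $\mathcal T$. The functor $E_*\otimes_{\BP_*}-$ identifies $E_*E$-comodules with the localization of $\Gamma$-comodules at $\mathcal T$.
\item A hereditary torsion class that is closed under shifts and contains $\BP_*/I_{n+1}$ contains $\mathcal T$.
\item A finitely generated $E_*E$-comodule has a finite filtration whose quotients are shifts of the comodules $E_*/I_h$ with $0\leq h\leq n$.
\end{enumerate}

Let $Y$ be Landweber exact of height at most $n$. In the rest of this subsection, tensor products are over $\BP_*$. The functor $Y_*\otimes-$ is exact on comodules \cite{Lan}, and it annihilates $\mathcal T$ by (H2). The extended comodule $\BP_*Y=\Gamma\otimes Y_*$ is flat over $\BP_*$. For any comodule $L$, the group of primitives of $\BP_*Y\otimes L$ is $Y_*\otimes L$.

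\begin{lemma}\label{lem:inject}
Let $B_*$ be a Landweber exact $\BP_*$-algebra of height exactly $n$. For every comodule $L$, the inclusion of primitives induces an injection
\[
Y_*\otimes L\to B_*\otimes\BP_*Y\otimes L.
\]
\end{lemma}
\begin{proof}
Up to the conjugation of $\Gamma$, this map is obtained by applying $Y_*\otimes-$ to the comodule map $L\to\Gamma\otimes(B_*\otimes L)$ induced by the coaction. After applying $B_*\otimes-$, the latter map is split by the counit. Its kernel therefore lies in $\mathcal T$ and is annihilated by $Y_*\otimes-$.
\end{proof}

\section{Vanishing lines modulo $I_h$}\label{sec:vanish}
Fix $0\leq h<n$. Our aim in this section is Proposition \ref{prop:functionals}, which supplies functionals with controlled denominators.

\subsection{A Koszul complex}
\begin{construction}
Consider the algebra
\[
\mathcal K=\F_p[t_1,t_2,\dots;z_h,\dots,z_{n-1}]\otimes\Lambda(\tau_{n+1},\tau_{n+2},\dots).
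\]
Give $t_j$ and $\tau_j$ degree $p^j-1$ and \emph{weight} $p^j$. Give $z_i$ degree $p^{n+1}-p^i$ and weight $p^{n+1}$. A monomial $x$ of weight $w$ then satisfies
\begin{equation}\label{eq:weight}
w/2\leq|x|\leq w.
\end{equation}
For $k>n$ and $h\leq i\leq n$, put
\[
m_{k,i}=\begin{cases}z_i&\text{if }k=n+1\text{ and }i<n,\\ t_{k-i}^{p^i}&\text{otherwise.}\end{cases}
\]
This monomial has weight $p^k$ and degree $p^k-p^i$. Let $\partial_i$ be the Koszul differential on $\mathcal K$ with $\partial_i\tau_k=m_{k,i}$.

Let $C^q(w)$ be the dual of the finite-dimensional space spanned by the monomials of weight $w$ with $q$ exterior factors. Let $Q_i:C^q(w)\to C^{q+1}(w)$ be the transpose of $\partial_i$. For $h\leq i\leq n+1$, define a complex
\[
C_i(w)=\F_p[v_i,\dots,v_n]\otimes C^\bullet(w),\qquad d=\sum_{j=i}^nv_jQ_j.
\]
Here $v_0$ is a variable of degree zero, and $C_{n+1}(w)$ has zero differential. An element $v_i^{s_i}\cdots v_n^{s_n}\otimes x^*$ has \emph{filtration} $s=\sum s_j$ and \emph{degree} $e=\sum s_j(p^j-1)-|x|$. The differential preserves $e$ and raises $s$ by one.
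\end{construction}

For fixed $i$, the $m_{k,i}$ are powers of distinct variables. They form a regular sequence, so $(C^\bullet(w),Q_i)$ has cohomology only at $q=0$.

\subsection{The vanishing line}
The next lemma adapts the mixed weight argument of \cite[Sections 2.2 and 3.2]{Lee}.

\begin{lemma}\label{lem:torsion}
For $h\leq i<n$, the group $H^1(C_i(w))$ is killed by $v_i^a$ whenever $a>w/p^{n+1}$. The group $H^1(C_n(w))$ is killed by $v_n$.
\end{lemma}
\begin{proof}
Suppose $i<n$. Define a multiplicative grading $\mu$ on $\mathcal K$ by
\begin{gather*}
\mu(t_j)=\min(p^j,p^{n+1-i}),\qquad\mu(\tau_{n+1})=\mu(z_i)=0,\\
\mu(\tau_k)=\mu(z_j)=p^{n+1}\quad\text{for }k\geq n+2\text{ and }j\neq i.
\end{gather*}
On monomials of weight $w$ we have $0\leq\mu\leq w$. We also have $\mu(m_{k,i})=\mu(\tau_k)$ for all $k$. If $j>i$, then $\mu(m_{n+1,j})=p^{n+1}$, and for $k\geq n+2$ we have
\[
\mu(m_{k,j})=\min(p^k,p^{n+1+j-i})\geq2p^{n+1}.
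\]
Set $\mu(x^*)=\mu(x)$. Then $Q_i$ preserves $\mu$, and $Q_j$ lowers it by at least $p^{n+1}$ for $j>i$.

Choose maps $\sigma:C^q(w)\to C^{q-1}(w)$ that preserve $\mu$ and satisfy $Q_i\sigma+\sigma Q_i=1$ for $q\geq1$. In that range,
\[
d\sigma+\sigma d=v_i+\theta,\qquad\theta=\sum_{j>i}v_j(Q_j\sigma+\sigma Q_j).
\]
If $\xi$ is a $1$-cocycle, then $-\theta\xi$ is a cocycle cohomologous to $v_i\xi$. Hence $v_i^a\xi$ is cohomologous to $(-\theta)^a\xi$. This is zero when $ap^{n+1}>w$, because $\theta$ lowers $\mu$ by at least $p^{n+1}$.

For $i=n$, choose any contraction $\sigma$. The same argument applies with $\theta=0$.
\end{proof}

\begin{theorem}\label{thm:vanish}
For every $w$, the group $H^1(C_h(w))$ vanishes in filtration $s$ and degree $e$ if $s+e\geq0$.
\end{theorem}
\begin{proof}
Since $C_{i+1}(w)=C_i(w)/v_i$, there is an injection
\[
H^1(C_i(w))/v_i\to H^1(C_{i+1}(w)).
\]
Filter $H^1(C_i(w))$ by powers of $v_i$ and apply Lemma \ref{lem:torsion}, successively for $i=h,\dots,n$. We find that every bidegree occurring in $H^1(C_h(w))$ is that of an element
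\[
v_h^{s_h}\cdots v_{n-1}^{s_{n-1}}\otimes x^*,\qquad x^*\in C^1(w),\quad0\leq s_i\leq w/p^{n+1}.
\]
In particular $w>0$. By \eqref{eq:weight}, such an element has
\[
s+e=\sum_{i=h}^{n-1}s_ip^i-|x|\leq\frac{w}{p^{n+1}}(p^n-1)-\frac w2<0.\qedhere
\]
\end{proof}

\subsection{Extracting coefficients}
Let $S=\Z_p[v_1,\dots,v_n]/I_h$, regarded as a $\BP_*$-algebra with $v_k\mapsto0$ for $k>n$. Filter it by the powers of $I=I_{n+1}S$. The filtration is complete in each degree, and its associated graded ring is $\F_p[v_h,\dots,v_n]$.

Define homogeneous elements of $S[t,z]=S[t_1,t_2,\dots;z_h,\dots,z_{n-1}]$ by
\[
r_{n+1}=\eta_R(v_{n+1})-\sum_{i=h}^{n-1}v_i\bigl(t_{n+1-i}^{p^i}-z_i\bigr),\qquad r_k=\eta_R(v_k)\quad(k\geq n+2),
\]
and let $M=S[t,z]/(r_k:k>n)$. Thus $\eta_R(v_{n+1})$ lies in $I_nM$, but it need not vanish. By Lemma \ref{lem:right}(a),
\begin{equation}\label{eq:leading}
r_k\equiv\sum_{i=h}^nv_im_{k,i}\pmod{I^2}.
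\end{equation}
Let $\mathcal J_D$ be the finite set of monomials in $t_1,\dots,t_{n+1-h}$ of degree at most $D$.

\begin{proposition}\label{prop:functionals}
For $D\geq1$ and $x\in\mathcal J_D$, there is an $S$-linear map $\lambda_x:M\to S$ that sends $x$ to $v_h^{2D}$ and sends every other element of $\mathcal J_D$ to zero.
\end{proposition}
\begin{proof}
We first work with the leading terms \eqref{eq:leading}, over $\F_p[v_h^{\pm1},v_{h+1},\dots,v_n]$. They give the relations
\begin{equation}\label{eq:rewrite}
m_{k,h}=-v_h^{-1}\sum_{i>h}v_im_{k,i}.
\end{equation}
The relation with $k=n+1$ eliminates $z_h$. For $k\geq n+2$, the relation is a monic equation for $t_{k-h}$ over the earlier variables. The quotient is therefore free on the monomials divisible by no $m_{k,h}$, and these include $\mathcal J_D$.

Let $\phi_x$ be the coefficient of $x$ in this basis, and let $w$ be the weight of $x$. Each substitution \eqref{eq:rewrite} preserves the weight of a monomial in $t$ and $z$ and lowers its degree. So $\phi_x$ vanishes on monomials of weight other than $w$. From a monomial of weight $w$, any chain of substitutions that reaches $x$ has length at most $w-|x|\leq|x|\leq D$. Hence $v_h^D\phi_x$ has no denominators. It is a $0$-cocycle of $C_h(w)$, of filtration $D$ and degree $e=D|v_h|-|x|\geq-D$.

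Next we lift this cocycle. Consider the $S$-linear maps of degree $e$ from the Koszul complex of $(r_k)_{k>n}$ over $S[t,z]$ to $S$. They form a cochain complex with differential $\delta$. Let $\mathcal F^s$ consist of the maps with values in $I^s$. This filtration is complete and Hausdorff, and $\delta\mathcal F^s\subseteq\mathcal F^{s+1}$. By \eqref{eq:leading}, the quotient $\mathcal F^s/\mathcal F^{s+1}$ is the product over all weights $w'$ of the $(s,e)$ parts of $C_h(w')$, and $\delta$ induces $d$.

Choose a lift $\psi\in\mathcal F^D$ of $v_h^D\phi_x$, so that $\delta\psi\in\mathcal F^{D+2}$. If $\delta\psi\in\mathcal F^{s+1}$ with $s>D$, its leading term is a $1$-cocycle. By Theorem \ref{thm:vanish} it is a coboundary. We can thus change $\psi$ by an element of $\mathcal F^s$ so that $\delta\psi\in\mathcal F^{s+2}$. In the limit we obtain an $S$-linear map $\psi_x:M\to S$ of degree $e$ with leading term $v_h^D\phi_x$.

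It remains to diagonalize. The matrix $\Psi=(\psi_x(x'))_{x,x'\in\mathcal J_D}$ is congruent to $v_h^D$ times the identity modulo $I^{D+1}$. Write $\Psi=v_h^D(1-U)$ over $S[v_h^{-1}]$. The $(x,x')$ entry of $U^k$ has degree $|x'|-|x|\leq D$ and lies in $v_h^{-kD}I^{k(D+1)}$. It is therefore a $\Z_p$-linear combination of monomials $v_h^{s_h}\cdots v_n^{s_n}$ of degree at most $D$, with $\sum s_i\geq k$ and $s_i\geq0$ for $i>h$. For such a monomial,
\[
D\geq|v_h|\sum_is_i+\sum_{i>h}s_i(|v_i|-|v_h|)\geq\sum_{i>h}s_i\geq k-s_h.
\]
So $v_h^DU^k$ has entries in $v_h^kS$, of degrees independent of $k$. The series $\Phi=\sum_{k\geq0}v_h^DU^k$ converges to a matrix over $S$, and $\Phi\Psi=v_h^{2D}$. Take $\lambda_x=\sum_{x'}\Phi_{x,x'}\psi_{x'}$.
\end{proof}

\section{Projectivity of $E(n)_*Y$}\label{sec:proj}
We now prove that (a) implies (b) in Theorem \ref{thm:main}. The problem will be reduced to a statement over discrete valuation rings, which we treat first.

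\subsection{Divisibility over a valuation ring}
A \emph{test ring} is a discrete valuation ring $V$ with a local homomorphism $R\to V$ that does not kill $\fm$. Fix one. Let $\pi$ be a uniformizer, $K$ the fraction field, and $F$ the law over $V$ induced by $G$. Let $a_i\in V$ be the image of $v_i$. Let $h$ be the least index with $a_h\neq0$, so that $h<n$, and put $h'=\max(h,1)$.

The ring $V$ is an $S$-algebra. Put $M_V=V\otimes_SM$, and let $y_k\in V[t_1,t_2,\dots]$ be the image of $\eta_R(v_k)$. For a polynomial $P\in V[v_{h'},\dots,v_{n+1}]$, write $P(y)=P(y_{h'},\dots,y_{n+1})$.

\begin{lemma}\label{lem:linear}
There is an integer $c\geq0$ with the following property. If $P$ is homogeneous of degree $D\geq1$ and $P(y)\in\pi^TM_V$, then all coefficients of $\pi^{cD}P$ are divisible by $\pi^T$.
\end{lemma}
\begin{proof}
We have $y_h=a_h$. By Lemma \ref{lem:right}(b), we can write $P(y)=\sum_{x\in\mathcal J_D}b_xx$ with $b_x\in V$. Applying $\lambda_x$ gives $a_h^{2D}b_x\in\pi^TV$.

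The same lemma shows that $y_{h+j}$ has degree $p^h$ in $t_j$ over $K[t_1,\dots,t_{j-1}]$, with leading coefficient in $K^\times$. Hence $y_{h+1},\dots,y_{n+1}$ are algebraically independent, and $K[t_1,\dots,t_{n+1-h}]$ is free over $K[y_{h+1},\dots,y_{n+1}]$ on the monomials with exponents less than $p^h$. Let $\rho$ be the coefficient of $1$ in this basis.

Choose $c_1\geq0$ so that the finitely many matrices of multiplication by the $t_j$ have entries in $\pi^{-c_1}V[y_{h+1},\dots,y_{n+1}]$. Each $x\in\mathcal J_D$ is a product of at most $D$ variables, so $\pi^{c_1D}\rho(x)$ has coefficients in $V$. Since $P(y)=\sum b_x\rho(x)$, we get
\[
a_h^{2D}\pi^{c_1D}P(y)\in\pi^TV[y_{h+1},\dots,y_{n+1}].
\]
By homogeneity, the coefficients of $P(y)$ in these variables are those of $P$, each multiplied by some $a_h^j$ with $0\leq j\leq D$. We can take $c=c_1+3\operatorname{ord}_\pi(a_h)$.
\end{proof}

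Define $\Omega_V$ by $\Spec\Omega_V=\Spec V\times_{\cM_{\Z_p}}\Spec R$. It classifies isomorphisms from $F$ to $G$, not necessarily strict. It is flat over $V$ by (S1). Since $I_h$ is invariant, it is an algebra over $V\otimes_{\Z_p}R/I_h$.

\begin{proposition}\label{prop:density}
No nonzero element of $V\otimes_{\Z_p}R/I_h$ maps into $\bigcap_T\pi^T\Omega_V$.
\end{proposition}
\begin{proof}
Suppose that $f$ is such an element. We first turn $f$ into a power series relation among the $y_k$.

Let $R'=R[[u_{n+1}]]$. Let $G'$ be the law over $R'$ defined like $G$, except that $v_{n+1}\mapsto u_{n+1}$. By the Lubin--Tate theorem \cite{LT}, there is a local map $\alpha:R\to R'$ such that $\alpha_*G$ and $G'$ are isomorphic deformations. Uniqueness in that theorem shows that $\alpha$ is the identity modulo $u_{n+1}$. Invariance gives $\alpha(I_hR)\subseteq I_hR'$. Put
\[
V[[u]]=V[[u_{h'},\dots,u_{n-1},u_{n+1}]].
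\]
Let $\ell\geq1$ be the number of variables and $\mathfrak u$ the ideal they generate. Let $g\in V[[u]]$ be the image of $(1\otimes\alpha)(f)$. The map $V\otimes_{\Z_p}R/I_h\to V[[u_{h'},\dots,u_{n-1}]]$ is injective, because $V$ is a directed union of finite free modules over $\Z_p$ or $\F_p$. Setting $u_{n+1}=0$ therefore shows that $g\neq0$.

Let $T\geq1$ and $B=M_V/\pi^T$. In $B$, the $y_k$ classify a law isomorphic to $F$. They satisfy
\[
y_k=0\ \ (k<h\text{ or }k>n+1),\qquad y_k\in\pi B\ \ (k\neq n),\qquad y_n\in1+\pi B.
\]
Choose $\gamma\in1+\pi B$ with $\gamma^{p^n-1}y_n=1$. Let $\beta:V[[u]]/\mathfrak u^T\to B$ be the $V$-algebra map with $\beta(u_k)=\gamma^{p^k-1}y_k$. It carries $G'$ to a rescaling of the law classified by the $y_k$, and hence to a law isomorphic to $F$. We obtain a $V$-algebra map $\Omega_V\to B$ that sends $f$ to $\beta(g)$. Thus
\begin{equation}\label{eq:beta}
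\beta(g)=0\quad\text{for every }T.
\end{equation}

Next we construct an auxiliary polynomial. Write $g=\pi^bg_0$ with $g_0$ nonzero modulo $\pi$, and let $o$ be the $\mathfrak u$-adic order of its reduction. Put $W=V[[u]]/((g_0)+\mathfrak u^T)$. The dimension of $W/\pi$ is the number of monomials in $\ell$ variables whose total exponent lies in $[T-o,T-1]$. So the finite $V$-module $W$, and each of its submodules, can be generated by $oT^{\ell-1}$ elements.

Take $T=cD+b+1$, and let $D$ run through the multiples of $|v_{h'}|\cdots|v_{n+1}|$. The homogeneous polynomials of degree $D$ in the $\ell+1$ variables $v_{h'},\dots,v_{n+1}$ form a free $V$-module. Its rank is at least a positive constant times $D^\ell$, which exceeds $oT^{\ell-1}$ for large $D$. For such $D$, the kernel of
\[
P\longmapsto P^\flat=P(u_{h'},\dots,u_{n-1},1,u_{n+1})\in W
\]
contains a polynomial $P$ that is not divisible by $\pi$.

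By \eqref{eq:beta} we have $\pi^b\beta(P^\flat)=0$. By homogeneity, $\beta(P^\flat)=\gamma^DP(y)$. So $\pi^bP(y)\in\pi^TM_V$. Lemma \ref{lem:linear} now says that $\pi^{cD+b}P$ is divisible by $\pi^{cD+b+1}$, which is false.
\end{proof}

\begin{theorem}\label{thm:omega}
For every test ring $V$, the algebra $\Omega_V$ is $\pi$-adically separated.
\end{theorem}
\begin{proof}
Since $\Omega_V$ is torsion-free, $J=\bigcap_T\pi^T\Omega_V$ is an ideal of $\Omega_K=\Omega_V[\pi^{-1}]$. This ring is an algebra over $B_K=K\otimes_{\Z_p}(R/I_h)[v_h^{-1}]$. After clearing denominators, Proposition \ref{prop:density} shows that no nonzero element of $B_K$ maps into $J$.

Suppose $h\geq1$. Over $\overline K$ the law $F$ is isomorphic to the Honda law, so
\[
\overline K\otimes_K\Omega_K\cong\overline K\otimes_{\overline\F_p}\mathrm{Ig}.
\]
A tensor product of domains over an algebraically closed field is a domain. Thus $\Omega_K$ is a domain by Lemma \ref{lem:igusa}. It is integral over $B_K$ by (S3), so each nonzero ideal meets the image of $B_K$ nontrivially. Hence $J=0$.

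Suppose $h=0$. Then $\Omega_K=B_K[\zeta^{\pm1}]$, where $\zeta$ is the linear coefficient of the universal isomorphism. Composition with $[1+p]_F$ defines an automorphism of $\Omega_V$ over $V\otimes_{\Z_p}R$. It preserves $J$ and multiplies $\zeta$ by $1+p$. The eigenvalues $(1+p)^j\in K$ are distinct, so $J$ is spanned by elements $f\zeta^j$ with $f\in B_K$. Each such $f$ lies in $J$ and is therefore zero.
\end{proof}

\subsection{Projectivity}
We use two results of Raynaud and Gruson \cite[Seconde partie, \S\S2--3]{RG}; see also \cite[Tags 059Z and 05A9]{Stacks}.
\begin{enumerate}[label=(RG\arabic*)]
\item Over a Noetherian ring, a countably generated pure submodule of a product of copies of the ring is projective, since it is flat and Mittag-Leffler.
\item A module that becomes projective after a faithfully flat base change is projective.
\end{enumerate}

\begin{theorem}\label{thm:proj}
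Let $Y$ be separated and Landweber exact of height at most $n$, with $Y_*$ countable. Then $E'_*Y$ is projective over $E'_*$ for every form $E'$ of $E(n)$.
\end{theorem}
\begin{proof}
Regard $N=\Z_p\otimes\BP_*Y$ as a flat sheaf on $\cM_{\Z_p}$. Its pullback $N_R=R\otimes_{\BP_*}\BP_*Y$ is a countably generated flat $R$-module. Lift a basis of $N_R/\fm$ to $N_R$. By flatness, the lifts form a basis of $N_R/\fm^T$ over $R/\fm^T$ for every $T$. Their coordinates assemble into $R$-linear maps $\chi_b:N_R\to R$. For a proper ideal $\mathfrak a$ of $R$, the joint kernel of the maps $\chi_b:N_R/\mathfrak a\to R/\mathfrak a$ is $\bigcap_T\fm^T(N_R/\mathfrak a)$.

\emph{Step 1. For $h<n$, each nonzero homogeneous primitive $a\in N/I_h$ has $\chi_b(a)\neq0$ in $R/I_h$ for some $b$.}

The primitives of $N/I_h$ are $(\Z_p\otimes Y_*)/I_h$. As $Y$ is separated, $a$ is nonzero in $Y_*/(I_h+I_n^T)$ for some $T$. Apply Lemma \ref{lem:inject} with $L=\BP_*/(I_h+I_n^T)$ and with $B_*=R[u^{\pm1}]$, the graded Lubin--Tate ring, where $|u|=1$. Each graded piece of the target is $N_R/(I_h+\fm^T)$. So $a$ is nonzero there, and some coordinate detects it.

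\emph{Step 2. For every test ring $V$, the module $N_V$ is $\pi$-adically separated.}

Let $\Omega$ be the pushforward of the structure sheaf along $\Spec R\to\cM_{\Z_p}$. Each $\chi_b$ is adjoint to a sheaf map $\tilde\chi_b:N\to\Omega$. By (S1), it pulls back to a $V$-linear map $N_V\to\Omega_V$. By Theorem \ref{thm:omega}, it suffices to show that these maps are jointly injective. Since $N_V$ is torsion-free, we may check this over $K$.

The comodule $N/I_h$ is the directed union of its finitely generated subcomodules. Let $L$ be one of them, so that $L_K$ is finite-dimensional. For a finite set of indices $b$, let $L'\subseteq L$ be the joint kernel of the maps $\tilde\chi_b:L\to\Omega/I_h$. Choose the set so that $\dim_KL'_K$ is minimal.

Suppose $L'\neq0$. A nonzero element $a$ of lowest degree in $L'$ is primitive. Step 1 gives an index $b$ with $\chi_b(a)\neq0$. As $R/I_h$ has no $v_h$-torsion, the comodule $\tilde\chi_b(L')$ is not $v_h$-power torsion. By (S2), adding $b$ to the set lowers $\dim_KL'_K$, a contradiction. Hence $L'=0$. By (S2) again, the maps are jointly injective on each $L_K$, and therefore on $N_K$.

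\emph{Step 3. The module $N_R$ is projective.}

Let $\mathfrak p\neq\fm$ be a prime of $R$. The local domain $R/\mathfrak p$ is dominated by a discrete valuation ring $V$, which is a test ring. By flatness $N_R/\mathfrak p$ embeds in $N_V$, so it is $\fm$-adically separated. Thus the map
\[
(\chi_b)_b:N_R\otimes_RL\to\prod_bL=\Bigl(\prod_bR\Bigr)\otimes_RL
\]
is injective for $L=R/\mathfrak p$. It is also injective for $L=R/\fm$. Both sides are exact functors of the finitely generated $R$-module $L$. A filtration with quotients of the form $R/\mathfrak p$ gives injectivity for all such $L$. So $N_R$ is a pure submodule of $\prod_bR$, and (RG1) applies.

Finally, the affine scheme $\Spec E'_*\times_{\cM}\Spec R$ is faithfully flat over $\Spec E'_*$ by (S1). The pullbacks of $E'_*Y$ and $N_R$ to this scheme are isomorphic. The theorem follows from (RG2).
\end{proof}

In particular, $E_*E$ is projective over $E_*$. By conjugation, this holds for both module structures.

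\section{Recovering homotopy types from their reductions modulo $I_n$}\label{sec:class}
We finish by constructing the equivalences and deducing the results of the introduction.

\subsection{Lifting isomorphisms}
Let $\cC$ be the Noetherian abelian category of finitely generated $E_*E$-comodules. It has countably many isomorphism classes. By (H3), its simple objects are the shifts of $K(n)_*=E_*/I_n$. For $L\in\cC$, the quotient $L/I_n$ has finite length, so $L$ has a largest semisimple quotient $\overline L$.

Let $Y$ be Landweber exact of height at most $n$. By Section \ref{ssec:landweber}, there is an exact functor $\bY$ from $\cC$ to abelian groups such that
\[
\bY(E_*\otimes_{\BP_*}L)=(Y_*\otimes_{\BP_*}L)_0.
\]
Lemma \ref{lem:inject} gives a natural injection $\bY(L)\to E_*Y\otimes_{E_*}L$ for $L\in\cC$. If $Y_*$ is countable, so is each $\bY(L)$.

\begin{lemma}\label{lem:support}
Suppose that $E_*Y$ is projective. For each $L\in\cC$ and $a\in\bY(L)$, there is a smallest subcomodule $L'\subseteq L$ with $a\in\bY(L')$.
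\end{lemma}
\begin{proof}
Apply the injection above to $L/L'$. It shows that $a\in\bY(L')$ if and only if the image of $a$ lies in $E_*Y\otimes_{E_*}L'$. Tensoring with a projective module commutes with intersections of submodules. Applied to $E_*E$, this shows that the intersection of all such $L'$ is a subcomodule. Applied to $E_*Y$, it shows that the intersection has the required property.
\end{proof}

\begin{definition}
An element $a\in\bY(L)$ is \emph{generating} if it does not lie in $\bY(L')$ for any proper subcomodule $L'$.
\end{definition}

Every proper subcomodule lies in a maximal one. Hence $a$ is generating if and only if its image $\overline a\in\bY(\overline L)$ is. If $a$ is generating, then for every $X\in\cC$ the map
\begin{equation}\label{eq:eval}
\Hom_\cC(L,X)\to\bY(X),\qquad\phi\mapsto\phi_*a
\end{equation}
is injective, because $\phi_*a=0$ means that $a\in\bY(\ker\phi)$.

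\begin{proposition}\label{prop:lift}
Let $Y$ and $Y'$ be Landweber exact of height at most $n$, with countable homotopy groups. Suppose that $E_*Y$ and $E_*Y'$ are projective. Then every isomorphism $\theta:Y_*/I_n\to Y'_*/I_n$ of graded $K(n)_*$-modules is induced by an equivalence $Y\simeq Y'$.
\end{proposition}
\begin{proof}
The maps between simple objects of $\cC$ are $\F_p$-multiples of powers of $v_n$. So $\theta$ defines a natural isomorphism $\bY\cong\bY'$ on semisimple objects. A \emph{matching} is a triple $(L,a,a')$ with $L\in\cC$, $a\in\bY(L)$ generating, $a'\in\bY'(L)$, and $\theta(\overline a)=\overline{a'}$. The element $a'$ is then also generating, so the notion is symmetric in $Y$ and $Y'$.

Let $(L,a,a')$ be a matching and let $b\in\bY(X)$ for some $X\in\cC$. We claim that there is a matching $(L_1,a_1,a_1')$, together with a surjection $L_1\to L$ carrying $(a_1,a_1')$ to $(a,a')$ and a map $L_1\to X$ carrying $a_1$ to $b$.

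Put $a_1=(a,b)$. By Lemma \ref{lem:support}, there is a smallest subcomodule $L_1\subseteq L\oplus X$ with $a_1\in\bY(L_1)$. The element $a_1$ is generating, and $L_1\to L$ is onto because $a$ is generating. The pushout of $L\leftarrow L_1\to\overline{L_1}$ is a semisimple quotient of $L$ through which $L\to\overline L$ factors. It therefore equals $\overline L$, and so
\[
L_1\to L\times_{\overline L}\overline{L_1}
\]
is surjective. The elements $a'$ and $\theta(\overline{a_1})$ have the same image in $\bY'(\overline L)$. Since $\bY'$ is exact, they have a common lift $a_1'\in\bY'(L_1)$. This proves the claim.

List all elements of the groups $\bY(X)$ and $\bY'(X)$, for $X$ in a countable skeleton of $\cC$. Start with the zero matching, and apply the claim or its symmetric version to each element in turn. We get a tower of matchings $(L_i,a_i,a_i')$. By construction and by \eqref{eq:eval}, the natural maps
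\[
\bY(X)\longleftarrow\varinjlim_i\Hom_\cC(L_i,X)\longrightarrow\bY'(X)
\]
are bijective. The resulting isomorphism $\bY\cong\bY'$ equals $\theta$ on semisimple objects, since a map from $L_i$ to such an object factors through $\overline{L_i}$.

For a finite spectrum $Z$, we have naturally $Y_0(Z)=\bY(E_{\mathrm{even}}Z)$, and likewise for $Y'$. Thus $Y_0(-)\cong Y'_0(-)$ on finite spectra. By Adams's representability theorem \cite{Ada}, every natural transformation between these functors is induced by a map $Y\to Y'$. Evaluating on spheres shows that our map is an equivalence. Naturality for the shifts of $E_*\to E_*/I_n$ shows that it induces $\theta$.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We first take $E(n)=E$. Theorem \ref{thm:proj} shows that (a) implies (b). Since $E_*E$ is projective, (c) also implies (b).

Assume (b). Choose a homogeneous basis of $Y_*/I_n$, and let $Y'$ be the corresponding sum of suspensions of $E$. Proposition \ref{prop:lift} gives $Y\simeq Y'$, which is (c). The same proposition gives the last assertion of the theorem.

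It remains to deduce (a) from (b). By Lemma \ref{lem:inject}, $(\Z_p\otimes Y_*)/I_h$ embeds in $(\Z_p\otimes E_*Y)/I_h$. By naturality, the embedding respects the $I_n$-adic filtrations. Its target is projective over the Noetherian domain $(\Z_p\otimes E_*)/I_h$, so it is separated.

Now let $E'$ be any form of $E(n)$. It is separated by Krull's theorem, and $E'_*/I_n=K(n)_*$, so $E'\simeq E$. Thus (c) is independent of the form. So is (b), since both Theorem \ref{thm:proj} and the previous paragraph apply to $E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
The first assertion has just been proved. For the second, $v_n^{-1}\BP_*$ is free over its subring $\Z_{(p)}[v_1,\dots,v_{n-1},v_n^{\pm1}]$ on the monomials in $v_{n+1},v_{n+2},\dots$. So it is separated, and these monomials form a basis modulo $I_n$. Apply Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
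Let $E'$ be a form of $E(n)$ and put $A=E'_*$. Since $E'\simeq E$, it is enough to find a homogeneous basis of the projective $A$-module $P=E'_*E$. We use a theorem of Bass \cite[Theorem 3.1]{Bas}: a countably generated projective module $P$ over a Noetherian ring $\Lambda$ is free if $P/\mathfrak aP$ is not finitely generated for any proper two-sided ideal $\mathfrak a$.

Consider graded $A$-modules concentrated in degrees divisible by $p-1$. They are equivalent to modules over the degree zero endomorphism ring $\Lambda$ of
\[
\bigoplus_{0\leq j<(p^n-1)/(p-1)}\Sigma^{2(p-1)j}A.
\]
The ring $\Lambda$ is finite over the Noetherian ring $A_0$. Its free modules correspond to $A$-modules with homogeneous bases. Its simple modules correspond to shifts of graded fields $\kappa=A/\mathfrak n$, with $\mathfrak n$ a maximal homogeneous ideal.

If $P/\mathfrak aP$ were finitely generated, then the maps from $P$ to a simple $\Lambda/\mathfrak a$-module would form a finite-dimensional $\kappa_0$-vector space. So it suffices to show, for every $\kappa$, that
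\[
\kappa\otimes_AP=\kappa[t_1,t_2,\dots][y_n^{-1}]/(y_k:k>n),\qquad y_k=\eta_R(v_k),
\]
is infinite-dimensional over $\kappa_0$ in each degree divisible by $p-1$. Let $h\leq n$ be the height of the law over $\kappa$.

Suppose $h\geq1$. By Lemma \ref{lem:right}(b), this ring is free over the nonzero ring $\kappa[t_1,\dots,t_{n-h}][y_n^{-1}]$. A basis is given by the monomials in the $t_j$, $j>n-h$, with exponents less than $p^h$. If $j\equiv1\pmod h$, then $|t_j|\equiv p-1\pmod{|v_h|}$. Products of distinct such $t_j$, multiplied by powers of the unit $v_h$, give infinitely many independent elements in each required degree.

Suppose $h=0$. Then $n\geq2$, since for $n=1$ the only maximal homogeneous ideal is $(p)$. The ring is $\kappa[y_1,\dots,y_{n-1},y_n^{\pm1}]$, and the monomials $y_1^iy_n^j$ suffice.

Thus $P$ is free. It follows that $E'\otimes E'$ is a sum of even suspensions of $E'$ as a module in the homotopy category. Taking module maps into $E'$ gives the description of $E'^*E'$.
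\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tmf}]
For $p\geq5$, the spectrum $\TMF_{(p)}$ is Landweber exact of height $2$, with homotopy ring $\Z_{(p)}[c_4,c_6,\Delta^{-1}]$. It is separated by Krull's theorem. To count the summands, recall that smooth cubics in characteristic $p$ have height at most $2$ and nodal cubics have height $1$. So the only common zero of $v_1,v_2\in\F_p[c_4,c_6]$ is the origin. Hence $\F_p[c_4,c_6]$ is free over $\F_p[v_1,v_2]$ of rank $(p-1)(p^2-1)/(4\cdot6)$. On the locus $v_1=0$, inverting $\Delta$ and inverting $v_2$ both remove only the origin. This rank is therefore the dimension of $\pi_*\TMF_{(p)}/I_2$ over $K(2)_*$.

The spectrum $\TMF_1(3)_{(2)}$ is Landweber exact with homotopy ring $\Z_{(2)}[a_1,a_3,\Delta^{-1}]$, where $\Delta=a_3^3(a_1^3-27a_3)$. We have $v_1\equiv a_1$ modulo $I_1$ and $v_2\equiv a_3$ modulo $I_2$; see \cite{MR,HM}. This ring is separated, and its quotient by $I_2$ is $K(2)_*$.
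\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:real}]
Hill and Meier prove that two strongly even, Real Landweber exact $C_2$-spectra are equivalent if their underlying spectra are \cite[Propositions 3.13 and 3.16]{HM}. They also show that $\TMF_1(3)$ and the forms of $E\mathbb R(n)$ have these two properties. The underlying spectrum of a form of $E\mathbb R(n)$ is equivalent to $E$ by Theorem \ref{thm:main}, which gives the first assertion. Corollary \ref{cor:tmf} gives a $C_2$-equivalence $\TMF_1(3)_{(2)}\simeq E\mathbb R(2)$. Taking fixed points gives the second assertion.
\end{proof}

\begin{thebibliography}{BHN22}
\bibitem[Ada71]{Ada} J.~F. Adams, \emph{A variant of E. H. Brown's representability theorem}, Topology \textbf{10} (1971), 185--198.
\bibitem[AC77]{AC} J.~F. Adams and F.~W. Clarke, \emph{Stable operations on complex $K$-theory}, Illinois J. Math. \textbf{21} (1977), 826--829.
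\bibitem[AP76]{AP} J.~F. Adams and S.~B. Priddy, \emph{Uniqueness of $BSO$}, Math. Proc. Cambridge Philos. Soc. \textbf{80} (1976), 475--509.
\bibitem[AL17]{AL} V. Angeltveit and J.~A. Lind, \emph{Uniqueness of $BP\langle n\rangle$}, J. Homotopy Relat. Struct. \textbf{12} (2017), 17--30.
\bibitem[Bak89]{Bak89} A. Baker, \emph{On the homotopy type of the spectrum representing elliptic cohomology}, Proc. Amer. Math. Soc. \textbf{107} (1989), 537--548.
\bibitem[Bak00]{Bak00} A. Baker, \emph{$I_n$-local Johnson--Wilson spectra and their Hopf algebroids}, Doc. Math. \textbf{5} (2000), 351--364.
\bibitem[BW89]{BW} A. Baker and U. W\"urgler, \emph{Liftings of formal groups and the Artinian completion of $v_n^{-1}BP$}, Math. Proc. Cambridge Philos. Soc. \textbf{106} (1989), 511--530.
\bibitem[BHN22]{BHN} T. Barthel, D. Heard, and N. Naumann, \emph{On conjectures of Hovey--Strickland and Chai}, Selecta Math. \textbf{28} (2022).
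\bibitem[Bas63]{Bas} H. Bass, \emph{Big projective modules are free}, Illinois J. Math. \textbf{7} (1963), 24--31.
\bibitem[Goe08]{Goe} P.~G. Goerss, \emph{Quasi-coherent sheaves on the moduli stack of formal groups}, arXiv:0802.0996.
\bibitem[Gro79]{Gro} B.~H. Gross, \emph{Ramification in $p$-adic Lie extensions}, Ast\'erisque \textbf{65} (1979), 81--102.
\bibitem[HM17]{HM} M.~A. Hill and L. Meier, \emph{The $C_2$-spectrum $Tmf_1(3)$ and its invertible modules}, Algebr. Geom. Topol. \textbf{17} (2017), 1953--2011. Numbering as in arXiv:1507.08115.
\bibitem[HSa99]{HSa} M. Hovey and H. Sadofsky, \emph{Invertible spectra in the $E(n)$-local stable homotopy category}, J. London Math. Soc. (2) \textbf{60} (1999), 284--302.
\bibitem[HSt05]{HSt} M. Hovey and N. Strickland, \emph{Comodules and Landweber exact homology theories}, Adv. Math. \textbf{192} (2005), 427--456.
\bibitem[KLW16]{KLW} N. Kitchloo, V. Lorman, and W.~S. Wilson, \emph{Landweber flat real pairs and $ER(n)$-cohomology}, arXiv:1603.06865.
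\bibitem[Lan76]{Lan} P.~S. Landweber, \emph{Homological properties of comodules over $MU_*(MU)$ and $BP_*(BP)$}, Amer. J. Math. \textbf{98} (1976), 591--610.
\bibitem[Laz55]{Laz} M. Lazard, \emph{Sur les groupes de Lie formels \`a un param\`etre}, Bull. Soc. Math. France \textbf{83} (1955), 251--274.
\bibitem[Lee24]{Lee} D.~J. Lee, \emph{Uniqueness of $p$-local truncated Brown--Peterson spectra}, arXiv preprint, 2024.
\bibitem[LT66]{LT} J. Lubin and J. Tate, \emph{Formal moduli for one-parameter formal Lie groups}, Bull. Soc. Math. France \textbf{94} (1966), 49--59.
\bibitem[Ma26]{Ma} C. Ma, \emph{Invariant primes in Lubin--Tate space and Hovey--Strickland at every height}, arXiv:2610.10072.
\bibitem[MR09]{MR} M. Mahowald and C. Rezk, \emph{Topological modular forms of level 3}, Pure Appl. Math. Q. \textbf{5} (2009), 853--872.
\bibitem[Nau07]{Nau} N. Naumann, \emph{The stack of formal groups in stable homotopy theory}, Adv. Math. \textbf{215} (2007), 569--600.
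\bibitem[Ope26]{OAI} OpenAI, \emph{Stabilizer orbits and thick tensor ideals of dualizable $K(n)$-local spectra}, preprint, 2026, \url{https://github.com/openai/math}.
\bibitem[Pri07]{Pri} P. P\v r\'\i hoda, \emph{Projective modules are determined by their radical factors}, J. Pure Appl. Algebra \textbf{210} (2007), 827--835.
\bibitem[Rav86]{Rav} D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.
\bibitem[RG71]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.
\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.
\end{thebibliography}
\end{document}
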